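\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title{Braid Monodromy and the Stable Topology of Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Suciu proved that the braid monodromy of a complex line arrangement determines its lattice, and hence is a finer invariant than its group. We show that it is finer than the monodromy group, the homotopy type of the complement, and the stable topological type of the embedding, taken together. We construct exponentially many arrangements of $n$ lines whose monodromies differ by automorphisms of the free group, and whose embeddings become homeomorphic after connected sum with a fixed number of copies of $S^2\times S^2$. No two of these monodromies are braid-equivalent, even up to complex conjugation. The same construction gives exponentially large Zariski tuples with equivalent monodromies. Faster than exponential growth is impossible.
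\end{abstract}

\maketitle

\section{Introduction}

\sub{1.1}
The braid monodromy of an arrangement of $n$ complex lines is a homomorphism $\lambda\colon F_s\to P_n$ from a free group to the pure braid group. Cohen and Suciu \cite{CS} compared such homomorphisms in two ways. \emph{Braid-equivalence} accounts for the choices made in defining $\lambda$. The coarser relation of \emph{equivalence} allows, in particular, every automorphism of $F_s$. Their Theorem~7.2 states that the braid-equivalence class determines the intersection lattice. Together with examples of Falk \cite{Fa}, this showed that the group of an arrangement does not determine its braid monodromy, which answered a question of Libgober \cite{L2}.

The braid monodromy is now known to determine the embedding in $\CP^2$; see Kulikov and Teicher \cite{KT} for cuspidal curves, Carmona \cite{Ca} in general, and the survey \cite{Ar}. Artal, Carmona and Cogolludo \cite{ACC1} proved a converse in which the singular fibers of the projection are added to the curve. Rybnikov \cite{Ry} found \emph{Zariski pairs} of arrangements, with the same lattice and different embeddings, and real examples followed in \cite{ACCM}. Guerville-Ball\'e \cite{GB} found Zariski pairs with homotopy equivalent complements. Thus the lattice and the homotopy type together do not determine the braid monodromy. This is the strongest published result of its kind for line arrangements that we know.

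\sub{1.2}
Two questions are left by this work. The first is whether equivalence differs from braid-equivalence by more than complex conjugation, which accounts for the example in \cite[7.7]{CS}. This matters because Libgober's invariants \cite{L2} see only the image of $\lambda$, as is pointed out in \cite{ACC2}. In Theorem~8.1 we obtain exponentially many arrangements of $n$ lines with equivalent monodromies and pairwise non-homeomorphic embeddings. The image of $\lambda$ does still determine the lattice (Proposition~2.2).

The second question, suggested in \cite[1.3]{CS}, is how far the embedding determines the braid monodromy. Our main result, Theorem~8.2, says that its stable type does not. There is a constant $r$ such that, for large $n$, exponentially many arrangements $\A$ of $n$ lines have equivalent monodromies, homotopy equivalent complements, and homeomorphic pairs
$$\bigl(\CP^2\mathbin{\#}r(S^2\times S^2),\ \A\bigr),$$
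while no two have braid-equivalent monodromies, even up to conjugation. The connected sum changes neither the group nor its peripheral structure, so these cannot tell the arrangements apart. A single lattice carries at most $4^n$ braid monodromies (Proposition~8.3). We do not decide whether one can take $r=0$.

\sub{1.3}
The examples consist of a core of seven lines, with two ``chains'' attached along two of them. A chain encodes a point of a modular curve of level $2^{k+1}$ (section~3). Each of the two attaching lines carries five vertices of the core, and these are matched by two perspectivities. The matching of the fifth vertex uses a line which is \emph{not} in the arrangement. A braid-equivalence must respect it, because the missing line persists as a pseudoholomorphic curve (section~5). A stable homeomorphism need not (section~7).

Several ingredients are borrowed. Encoding equations by incidences goes back to von Staudt, and gluing two arrangements in different ways to Rybnikov. Extra lines are used to remove lattice symmetries in \cite{ACCM} and \cite{GB}. Partial conjugation of factorizations appears in \cite{ADK}, and auxiliary pseudoholomorphic lines in \cite{GS}. The stable homeomorphisms come from Kreck's theorem \cite{Kr}. In a related direction, Mori \cite{Mo} obtains homeomorphic but symplectically distinct Milnor fibers from the Zariski pair of \cite{ACCM}.

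\medskip\noindent\emph{Conventions.}
Arrangements lie in $\CP^2$, and are identified with the unions of their lines. A \emph{vertex} lies on at least two lines, and a \emph{multiple point} on at least three. A homeomorphism of pairs $(\CP^2,\A)\to(\CP^2,\A')$ takes lines to lines. It acts on $H_2(\CP^2)$ by $\pm1$, so it preserves the orientations of all the lines or of none. In the first case we call it \emph{positive}. We write $u^\beta=\beta^{-1}u\beta$.

\section{Braid monodromy and isotopy}

This section fixes terminology and collects the general facts that we need.

\sub{2.1 Equivalence relations}
Let $\A$ have $n$ lines and $s$ vertices. Choose a center $p\notin\A$ collinear with no two vertices, and a line at infinity through $p$ containing no vertex. The complement of $\A$ and this line is the \emph{affine complement}. The lines of $\A$ become graphs $z=\ell_i(x)$. The map $(\ell_1,\dots,\ell_n)$ sends the complement of $s$ critical values into the ordered configuration space $\Conf_n$ of $\C$. A well-ordered system of meridians $x_1,\dots,x_s$ then gives the braid monodromy $\lambda\colon F_s\to P_n$.

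The tuple $(\lambda(x_1),\dots,\lambda(x_s))$ is a \emph{factorization} of $\A$. Its product is the central full twist $\Delta^2$, and it generates the \emph{monodromy group}. Modulo $\Delta^2$, the braid along a loop in the pencil through $p$ does not depend on the line at infinity.

Following \cite{CS}, two monodromies are \emph{equivalent} if $\lambda'(\psi(g))=\lambda(g)^\phi$ for all $g$, where $\psi\in\operatorname{Aut}(F_s)$, and $\phi\in\operatorname{Aut}(F_n)$ normalizes $B_n$. They are \emph{braid-equivalent} if one can take $\psi\in B_s$ and $\phi\in B_n$. The abelianization argument of \cite[Theorem~7.2]{CS} works under a weaker hypothesis.

\begin{claim}{Proposition 2.2}
Arrangements whose monodromy groups are conjugate in $B_n$ are lattice-isomorphic.
\end{claim}

\begin{proof}
The group $H_1(P_n)$ has a basis $e_{ij}$ indexed by pairs, on which $B_n$ acts by permuting indices. The image of the monodromy group is spanned by the vectors $\sum_{\{i,j\}\subset V}e_{ij}$, where $V$ is the set of lines through a vertex. These vectors have disjoint supports. Hence the sets $V$ are recovered from the minimal supports of nonzero elements of the image.
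\end{proof}

\sub{2.3 Smooth families}
By a \emph{smooth family} $\A_t$ in an open set $T\subset\CP^2$ we mean $n$ properly embedded surfaces moving by smooth isotopies, subject to two conditions. The intersection points move smoothly, each staying on the same surfaces. Near these points the surfaces are distinct complex lines.

\begin{claim}{Lemma 2.4}
A smooth family in $\CP^2$ is induced by an isotopy of homeomorphisms. The same holds in $T$ if a smooth isotopy $\Phi_t$ of $T$ induces the family outside a compact invariant set. The new isotopy may be taken equal to $\Phi_t$ outside any neighborhood of that set.
\end{claim}

\begin{proof}
Blow up the moving intersection points. The surfaces and exceptional curves then have normal crossings, so locally $\partial/\partial t$ has a lift tangent to all of them. Patch these lifts, and the field generating $\Phi_t$, by a partition of unity. Integrate and blow down.
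\end{proof}

The next result is essentially known, see \cite{KT}, \cite{Ca}, \cite{KK}. We prove it in the form needed here.

\begin{claim}{Proposition 2.5}
Arrangements with braid-equivalent monodromies are joined by a smooth family of $J_t$-holomorphic spheres. Here $J_t$ is a path of almost complex structures tamed by the Fubini--Study form, and $J_0=J_1$ is standard.
\end{claim}

\begin{proof}
Call a smooth map $\ell\colon\C\to\C^n$ \emph{admissible} if the following hold. It takes values in $\Conf_n$ off a finite set. Near each point of that set it is complex affine, and exactly one block of coordinates collides there, with distinct slopes. Near $\infty$ it is complex affine, with all slopes distinct.

Our arrangements give two admissible maps. Precompose the first with a compactly supported isotopy of $\C$ which is a translation near each critical value, and reorder its coordinates. By braid-equivalence, we can arrange that the two maps have the same critical values, and monodromies conjugate in $P_n$. Remove small disks about the critical values and $\infty$. Since $\Conf_n$ is aspherical, the maps are homotopic over the remaining surface.

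Consider the disk about a critical value where $m$ coordinates collide. The affine maps having just this collision in the disk form a space $\mathcal E\simeq\Conf_{n-m+1}\times\Conf_m$. Restriction to the boundary circle maps $\mathcal E$ to a component of the free loop space of $\Conf_n$. The fundamental group of this component is the centralizer in $P_n$ of the local full twist. A braid in this centralizer preserves the curve around the $m$ points, so it is a cable, and comes from $\pi_1(\mathcal E)$. Hence the homotopy on the circle can be deformed, with fixed ends, to a path in $\mathcal E$, and then extended over the disk. At $\infty$ the same argument applies, with $\mathcal E\simeq\Conf_n$ and centralizer $P_n$.

After smoothing, we have a path of admissible maps. The closures of the graphs form a smooth family. Scaling $z$ by a small constant makes all these spheres $C^1$-close to the line $z=0$, hence symplectic. Join the ends to the given arrangements by paths of projective transformations. Take $J_t$ standard near the intersection points and at $t=0,1$. Extend it along the spheres, preserving their tangent planes, and then over $\CP^2$. This is possible because the spaces of pointwise choices are contractible.
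\end{proof}

\sub{2.6 Partial conjugation}
All our equivalences will come from the following move.

\begin{claim}{Lemma 2.7}
Suppose two arrangements have factorizations
$$(u_1,\dots,u_q,v_{q+1},\dots,v_s)\quad\text{and}\quad(u_1^\beta,\dots,u_q^\beta,v_{q+1},\dots,v_s),$$
where $\beta\in\langle v_{q+1},\dots,v_s,\Delta^2\rangle$. Then these monodromies differ by an automorphism of $F_s$, and the affine complements are homotopy equivalent.
\end{claim}

\begin{proof}
We may assume that $\beta=\lambda(w)$, with $w$ a word in $x_{q+1},\dots,x_s$. The automorphism conjugates $x_1,\dots,x_q$ by $w$ and fixes the other generators.

By \cite{L1} and \cite[6.4, 6.5]{CS}, the affine complement is homotopy equivalent to the $2$-complex of the following presentation on the generators of $F_n$. Each factor is the full twist on a disk with $m$ punctures. It contributes the relators $[g_1\cdots g_m,g_i]$, $i<m$, where $g_1,\dots,g_m$ is a geometric basis for that disk. Changing this basis only multiplies, inverts and conjugates relators. For $u_i^\beta$ we may therefore use the images under $\beta$ of the relators of $u_i$. But $\beta$ acts trivially on $F_n$ modulo the relators of the $v_j$. So the two complexes arise from a common subcomplex by attaching cells along homotopic maps.
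\end{proof}

\section{Modular chains}

Here we realize a sequence of double covers of modular curves by lines, in such a way that homeomorphisms must respect the covers.

\sub{3.1 The curves}
Let $\HH$ be the upper half-plane, $\Gamma(2)\subset\mathrm{PSL}_2(\Z)$ the principal congruence subgroup, and $\delta(\tau)=2\tau$. Set
$$\Gamma_{2j+1}=\delta^{-j}\,\Gamma(2)\,\delta^{j},\qquad \Gamma_{2j}=\Gamma_{2j-1}\cap\Gamma_{2j+1},\qquad S_i=\HH/\Gamma_i .$$
Inside $\mathrm{PSL}_2(\Z)$, the group $\Gamma_3$ is given by $4\mid g_{21}$, and $\Gamma_2$ by $4\mid g_{21}$ and $2\mid g_{12}$. So $\Gamma_2$ has index two in $\Gamma_1$ and in $\Gamma_3$. For odd $i$, the surface $S_i$ is a thrice-punctured sphere. For even $i$, it follows that both maps $S_i\to S_{i\pm1}$ are connected double covers. (This is Landen's transformation.) Fix an isomorphism of each of them with
$$f\colon\C\setminus\{-1,0,1\}\to\C\setminus\{0,1\},\qquad f(u)=u^2 .$$
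Given $k\ge1$, we use the indices $i$ with $|i-1|\le2k$. The intersection of the corresponding groups $\Gamma_i$ is
$$\Theta=\{g\in\Gamma(2)\mid g_{12}\equiv g_{21}\equiv0\bmod 2^{k+1}\}.$$

\sub{3.2 Links}
Let $Q$ consist of the six lines $X=\pm Y$, $X=\pm Z$, $Y=\pm Z$. The function $\pi=(X^2-Z^2)/(Y^2-Z^2)$ maps $\CP^2\setminus Q$ to $\C\setminus\{0,1\}$. For $u\in\C\setminus\{-1,0,1\}$, the \emph{link} with parameter $u$ consists of $Q$, the line $\Lambda=\{Z=0\}$, and the line $\Lambda'$ joining $q=(1:1:1)$ to $o=(u:1:0)$.

In the coordinate $X/Y$ on $\Lambda$, the restriction of $\pi$ is $f$. At the point $(1+ut:1+t:1)$ of $\Lambda'$ we have $\pi=u(2+ut)/(2+t)$. So $\pi$ extends to a coordinate on $\Lambda'$. It takes the value $u^2$ at $o$, and the values $0,1,\infty$ on the three lines of $Q$ which miss $q$.

Consider a positive homeomorphism $\varphi$ taking the link with parameter $u$ to the link with parameter $u'$, line by line. On $\Lambda$ and $\Lambda'$ it induces homeomorphisms $\theta$ of $\C\setminus\{-1,0,1\}$ and $\theta'$ of $\C\setminus\{0,1\}$. They fix every puncture, and $\theta(u)=u'$, $\theta'(u^2)=u'^2$.

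\begin{claim}{Lemma 3.3}
The maps $f\circ\theta$ and $\theta'\circ f$ are homotopic relative to $u$.
\end{claim}

\begin{proof}
The space $\CP^2\setminus Q$ is the moduli space of five ordered points on the sphere. It is aspherical, and its group is the pure mapping class group. By Korkmaz \cite{Ko}, every automorphism of this group is induced by a homeomorphism of the five-punctured sphere. The resulting outer automorphism permutes the ten homology classes of Dehn twists as the homeomorphism permutes pairs of punctures, and negates them if orientation is reversed. These ten classes are distinct even up to sign. So an automorphism acting trivially on $H_1$ is inner.

As $\varphi$ fixes the meridian classes, its restriction to $\CP^2\setminus Q$ is homotopic to the identity. Let $\eta$ be the image under $\pi$ of the track of $o$. Restricting to $\Lambda$, we get a homotopy from $f$ to $f\circ\theta$ with track $\eta$. Restricting to $\Lambda'$, we get one from $\pi$ to $\theta'\circ\pi$ with the same track. The map $\pi\colon\Lambda'\setminus Q\to\C\setminus\{0,1\}$ is onto on fundamental groups. Hence $\id\simeq\theta'$ with track $\eta$, and the lemma follows.
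\end{proof}

\sub{3.4 Chains}
A \emph{chain} with parameter $\tau\in\HH$ contains lines $\Lambda_i$, for $|i-1|\le 2k$, through a common point $o$. Each $\Lambda_i$ is identified with the compactification of $S_i$, so that $o$ corresponds to the image of $\tau$. For each consecutive pair there are six more lines, which complete it to a projective copy of a link. The even line plays the role of $\Lambda$, and the coordinates are those fixed in~3.1.

To build a chain, start from any one $\Lambda_e$, called the \emph{axis}, and add links one at a time. Each is placed by a projective transformation with prescribed restriction to the preceding line. The choices form a coset of the connected group fixing that line pointwise. For generic choices the chain has $m=28k+1$ distinct lines, each containing a multiple point.

\begin{claim}{Proposition 3.5}
Let a positive homeomorphism take a chain with parameter $\tau$ to a chain with parameter $\tau'$, line by line. Suppose $\tau'$ has trivial stabilizer in $\mathrm{PGL}_2^+(\mathbb Q)$. Then each induced map $\theta_i\colon S_i\to S_i$ has a unique lift to $\HH$ commuting with $\Gamma_i$, and this lift takes $\tau$ into $\Theta\tau'$.
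\end{claim}

\begin{proof}
Uniqueness holds because $\Gamma_i$ has trivial center. For odd $j$, the map $\theta_j$ is isotopic to the identity, so the lift exists. Let $\tau_j\in\Gamma_j\tau'$ be its value at $\tau$.

Let $i$ be even and $j=i\pm1$. Lifting the homotopy of Lemma~3.3 gives a lift $\tilde\theta$ of $\theta_i$ and an element $g\in\Gamma_j$ such that $g\tilde\theta$ commutes with $\Gamma_i$ and takes $\tau$ to $\tau_j$. Thus $g\theta_i$ is homotopic to the identity of $S_i$, and fixes every puncture. So does $\theta_i$, whereas the deck involution of $f$ exchanges $1$ and $-1$. Hence $g\in\Gamma_i$, and $g\tilde\theta$ is the required lift.

All the lifts therefore agree at $\tau$. Their common value lies in $\bigcap_i\Gamma_i\tau'=\Theta\tau'$.
\end{proof}

\begin{claim}{Lemma 3.6}
Let $g\in\Gamma(2)$ be hyperbolic, and let $d$ be the $2$-adic valuation of $g_{12}g_{21}\neq0$. For $k\ge d+2$, the powers of $g$ meet at least $2^{k-d-2}$ double cosets of $\Theta$.
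\end{claim}

\begin{proof}
The product of the off-diagonal entries, modulo $2^{k+1}$, is constant on a double coset. For $g^j$ it equals $g_{12}g_{21}U_j^2$, where $U_j=(\kappa^j-\kappa^{-j})/(\kappa-\kappa^{-1})$ and $\kappa$ is an eigenvalue of $g$. We have
$$U_{j+1}=\operatorname{tr}(g)U_j-U_{j-1},\qquad U_{2j}=\operatorname{tr}(g^j)U_j,\qquad U_i^2-U_j^2=U_{i+j}U_{i-j}.$$
Traces in $\Gamma(2)$ are congruent to $2$ modulo $4$. By the first two identities, $U_j$ has the same valuation as $j$. By the third, the exponents $j\equiv1\bmod4$ with $0<j<2^{k-d}$ give distinct products.
\end{proof}

\section{The arrangements}

We attach two chains to a fixed arrangement of seven lines. The construction depends on a type $e\in\{0,1\}$, an integer $k$, and a loop $\gamma$.

\sub{4.1 The core}
Let $\Sigma=\C\setminus\{-1,0,1\}$, and let $a$ be real, with $-1<a<0$. The \emph{core} $\CC$ consists of the lines
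$$X_c\colon x=c\ \ (c=-1,0,1),\qquad Y_c\colon y=c\ \ (c=-1,0,a),\qquad D\colon x=y .$$
Its multiple points are $(-1,-1)$, $(0,0)$, the common point $O_X$ of the $X_c$, and the common point $O_Y$ of the $Y_c$. The line $O_XO_Y$ is not in $\CC$. On each of $X_1$ and $Y_a$, the vertices have coordinates $-1,0,1,\infty,a$.

Let $\Sigma_0\subset\Sigma$ be the complement of small open disks about $-1,0,1,\infty$, with $a$ in its interior. Put $x'=x-y+a$ and $y'=y-a$. Fix an open tubular neighborhood $T$ of $Y_a$, with projection $x'$, whose part over $\Sigma_0$ is $\{|y'|<2\rho\}$. Take $\rho$ so small that the closure of this part meets no core lines except $Y_a$ and $D$.

\sub{4.2 Attaching the chains}
Identify $S_0$ with $\Sigma$, and $S_1$ with $\Sigma\cup\{\infty\}$. Write $a(\tau)$ for the image of $\tau$ in $S_e$. We consider chains whose axis $\Lambda_e$ is the line $y=0$, with coordinate $x$. The points $-1,0,1,\infty,a(\tau)$ of the axis are called \emph{special}.

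To \emph{decorate} a chain, number its lines and choose a generic point $p_i$ on the $i$th line. Add the lines $p_ip_{i+1}$. Also add generic lines, called \emph{whiskers}: $b\ge3$ through $p_1$, and two through each other $p_i$. The result has $4m-3+b$ lines.

Decorated chains are parametrized by a holomorphic fiber bundle over $\HH$ with connected fibers. Call a parameter \emph{regular} if:
\begin{enumerate}
\item $a(\tau)\in\Sigma$, and the lines are distinct graphs $y=g_i(x)$;
\item the lattice, and the set of lines through each special point, are the generic ones;
\item no vertex off the axis has a special $x$-coordinate.
\end{enumerate}
These conditions hold off a proper analytic subset. For (3), note that the group fixing the axis pointwise acts on the parameters, and is transitive on points off the axis. Hence regular parameters exist over all but countably many $\tau$. Fix $\tau_0$, once for all $k$ and $b$, so that they exist over the whole orbit $\Gamma_e\tau_0$. We also require that $\tau_0$ have trivial stabilizer in $\mathrm{PGL}_2^+(\mathbb Q)$, and that $a=a(\tau_0)$ lie in $(-1,0)$.

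Let $\gamma\in\pi_1(\Sigma,a)$, and let $\bar\gamma\in\Gamma_e$ be the element such that $\gamma$ lifts to a path from $\tau_0$ to $\bar\gamma\tau_0$. Choose a regular \emph{first chain} $\{g_i\}$ over $\tau_0$, with $b=3$. For $j$ in a finite set of integers containing $0$, choose a regular \emph{second chain} $\{g_{ij}\}$ over $\bar\gamma^j\tau_0$, with a fixed $b\ge4$. Set
$$\A_j=\CC\ \cup\ \{x=1+\epsilon_1g_i(y)\}_i\ \cup\ \{y=a+\epsilon_2g_{ij}(x)\}_i .$$
The two axes are now $X_1$ and $Y_a$. The number of lines is
\begin{equation}
n=8m+2+b=224k+10+b. \tag{1}
\end{equation}
All statements below are made for $0<\epsilon_2\ll\epsilon_1\ll1$.

To compare $\A_0$ with $\A_j$, join their second chains by a path of regular parameters. Since the irregular set has real codimension at least two, we can do so over a loop $a(t)$ in the interior of $\Sigma_0$ representing $\gamma^j$. Let $D_t$ be the line $x'=a(t)$. Let $\A(t,t')$ be $\A_0$ with $D$ replaced by $D_t$, and the second chain replaced by its position at time $t'$. Thus $\A(0,0)=\A(1,0)=\A_0$ and $\A(0,1)=\A(1,1)=\A_j$.

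\begin{claim}{Lemma 4.3}
The arrangements $\A(t,t)$ form a smooth family in $T$. Every lattice isomorphism $\A_i\to\A_j$ takes each line other than a whisker to the corresponding line.
\end{claim}

\begin{proof}
By (3), a vertex of the first chain either is a special point of $X_1$, or tends to a non-special point as $\epsilon_1\to0$. In the latter case it lies on no other line of the core. The lines of this chain miss the vertices of the core off $X_1$.

Let $\B_t$ be $\A(t,t)$ without the second chain, so in particular without $Y_a$. Its only vertices on $Y_a$ are $(1,a)$ and $O_Y$. The others stay at positive distance from $Y_a$, and those in $T$ do not move. The non-special vertices of the second chain stay uniformly away from the special points of $Y_a$, so they lie on no line of $\B_t$. For small $\epsilon_2$, the lines of the second chain contain no vertices of $\B_t$ except possibly $(1,a)$ and $O_Y$. The incidences at the special points are constant, by (2). This proves the first assertion.

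It also shows that the whiskers are exactly the lines of $\A_j$ with a single multiple point. These points are the $p_i$ of the two chains. The lines containing two of them join them into two paths, whose initial points are recognized by their numbers of whiskers. A lattice isomorphism therefore respects every $p_i$, and hence every line of the undecorated chains. The five remaining lines of the core are identified by the special points where they cross the axes.
\end{proof}

\section{Distinguishing the arrangements}

The invariant separating the $\A_j$ is a double coset. For $e=1$ it is topological, while for $e=0$ we obtain it from the braid monodromy.

\sub{5.1 Pseudoholomorphic lines}
We use the following theorem of Gromov \cite{Gr}; see also \cite{MS}. Let $J$ be a tame almost complex structure on $\CP^2$, and call a $J$-holomorphic sphere of degree one a \emph{$J$-line}. Then $J$-lines are embedded, two distinct ones meet in exactly one point, and two distinct points lie on exactly one $J$-line. This line depends continuously on the points and on $J$.

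\begin{claim}{Theorem 5.2}
Suppose that either
\begin{enumerate}
\item[(a)] $e=1$, and there is a positive homeomorphism $(\CP^2,\A_i)\to(\CP^2,\A_j)$; or
\item[(b)] $e=0$, and $\A_i$ and $\A_j$ have braid-equivalent monodromies.
\end{enumerate}
Then $\Theta\bar\gamma^i\Theta=\Theta\bar\gamma^j\Theta$.
\end{claim}

\begin{proof}
In case (b), Proposition~2.5 and Lemma~2.4 give an isotopy $\varphi_t$ which carries $\A_i$ to $\A_j$ through unions of $J_t$-lines. So in both cases we have a positive homeomorphism $\varphi$. By Lemma~4.3 it respects the core and the two chains, line by line. Let $\theta_X,\theta_Y,\theta_D$ be its restrictions to $X_1,Y_a,D$, written in the coordinates $y,x,x$. We claim that $\theta_X$ and $\theta_Y$ are homotopic as self-maps of $(S_e,a)$.

(a) The function $x$ is a homotopy equivalence from the complement of the three lines $X_c$ to $S_1$. The lines $Y_a$ and $D$ give sections through the point $(a,a)$, which $\varphi$ fixes. So $\theta_Y$ and $\theta_D$ induce the same automorphism of $\pi_1(S_1,a)$. They are therefore isotopic relative to $\{-1,0,1,a\}$; see \cite{FM}. The same argument, with the three lines $Y_c$ and the point $(1,1)$, applies to $\theta_D$ and $\theta_X$.

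(b) At time $t$, use $J_t$-lines to project $\varphi_t(Y_a)$ to $\varphi_t(D)$ from $\varphi_t(O_X)$. Then project $\varphi_t(D)$ to $\varphi_t(X_1)$ from $\varphi_t(O_Y)$. By 5.1, the composite $R_t$ is a homeomorphism depending continuously on $t$. The incidences of the core show that it matches the vertices labelled $-1,0,1,a$. It also takes $\varphi_t(O_Y)$ to $\varphi_t(O_X)$, since both projections follow the $J_t$-line through these two points. So $\varphi_t^{-1}R_t\varphi_t\colon Y_a\to X_1$ is an isotopy relative to all five vertices. In our coordinates $R_0=R_1=\id$. Hence $\theta_X^{-1}\theta_Y$ is isotopic to the identity relative to $\{-1,0,1,\infty,a\}$.

This proves the claim. The lifts of $\theta_X$ and $\theta_Y$ given by Proposition~3.5 therefore agree on $\Gamma_e\tau_0$. The first chain shows that they take $\tau_0$ to $h\tau_0$, and the second that they take $\bar\gamma^i\tau_0$ to $h'\bar\gamma^j\tau_0$, with $h,h'\in\Theta$. Since the lifts commute with $\bar\gamma$, we get $\bar\gamma^ih=h'\bar\gamma^j$.
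\end{proof}

\section{Equivalence of the monodromies}

For suitable $\gamma$, the factorizations of the $\A_j$ differ by partial conjugation. Let $m_{-1},m_0\in\pi_1(\Sigma,a)$ be the meridians of $-1$ and $0$ reached along the real axis, and let $\mathcal R$ be the normal closure of $[m_{-1},m_0]$.

\begin{claim}{Theorem 6.1}
If $\gamma\in\mathcal R$, then $\A_0$ and $\A_j$ have factorizations related as in Lemma~2.7.
\end{claim}

\begin{proof}
Replacing $\gamma$ by $\gamma^j$, we may assume that $j=1$. We will choose a number $M$, a disk $U$, a loop $w$, the number $\epsilon_1$, a center $p$, and the number $\epsilon_2$, in this order.

\smallskip\noindent\emph{Step 1: six lines.}
For large real $M$, project from $p_0=(1-M,a)\in Y_a$. Use the base and fiber coordinates
$$\zeta=a+\frac{M(y-a)}{x-1+M},\qquad \xi=\frac{M(x-1)}{x-1+M}.$$
Then $Y_a$ is the fiber $\zeta=a$, and the other six lines of the core are
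\begin{equation}
X_c\colon\ \xi=\frac{M(c-1)}{M+c-1},\qquad
D\colon\ \xi=\frac{M(\zeta-1)}{M+a-1},\qquad
Y_c\colon\ \xi=\frac{M(c-\zeta)}{c-a}. \tag{2}
\end{equation}
Their finite critical values are $-1,0,1,a$, together with the set
$$\mathcal Z=\{a+(c'-a)M/(M+c-1)\mid c,c'\in\{-1,0\}\}.$$
This set misses $[-1,0]$, and for large $M$ it misses $\Sigma_0$. Choose $M$ so that it also misses the $y$-coordinates of the vertices of the first chain. Choosing $M$ generically and perturbing the path in 4.2, we may assume that no vertex of the second chain ever has $x$-coordinate $1-M$.

Let $U$ be a small open disk about $a$, with a basepoint $\zeta_0\in\partial U$. Put $\Pi=\pi_1(\Sigma\setminus(U\cup\mathcal Z),\zeta_0)$, and let $\lambda_6\colon\Pi\to P_6$ be the monodromy of the six lines. Inclusions induce surjections
$$\Pi\xrightarrow{\ \sigma\ }\pi_1(\Sigma\setminus U,\zeta_0)\xrightarrow{\ \varpi\ }\pi_1(\Sigma,a).$$
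Taking loops in $\Sigma_0\setminus U$ defines a section $\iota$ of $\sigma$. Let $\push(\gamma)$ be the braid traced in the fiber over $\zeta_0$ when $D_t$ moves as in 4.2 and the other lines stand still. We show that there is $w\in\Pi$ with
\begin{equation}
\sigma(w)=1,\qquad \lambda_6(w)=\push(\gamma). \tag{3}
\end{equation}

Over $[-1,0]$, formulas (2) give $\xi\ge0$ for $X_1,Y_{-1},Y_0$, and $\xi\le-1$ for the other three lines. Take a thin disk $W$ about this segment, avoiding $\mathcal Z$, and take $U\subset W$. Over $W$ the two triples stay in disjoint half-planes. The first triple has all three of its vertices over $W$, and the second has none. Hence the monodromy over $W$ lies in the pure braid group of the first triple, and $\partial W$ maps to its central full twist. So the commutator of $\partial W$ with a meridian of $0$ lies in $\ker\lambda_6$. Its image under $\varpi\sigma$ is conjugate to $[m_{-1},m_0]$. Since $\varpi\sigma(\ker\lambda_6)$ is normal, it contains $\mathcal R$. Choose $w_0\in\ker\lambda_6$ with $\varpi\sigma(w_0)=\gamma$.

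Over $\Sigma_0$, the strands $X_c$ and $D$ are uniformly close to $c-1$ and $\zeta-1$, while $Y_{-1}$ and $Y_0$ are at distance of order $M$. So $\lambda_6(\iota\sigma(w_0))$ is a cable. Its outer braid is the one formed by $X_1,Y_{-1},Y_0$. In its inner braid, the $X_c$ are fixed and $D$ follows $\gamma$. The monodromy of $X_1,Y_{-1},Y_0$ factors through $\sigma$ and is trivial on $w_0$, so the outer braid is trivial. Thus $\lambda_6(\iota\sigma(w_0))=\push(\gamma)$, and $w=\iota\sigma(w_0)\,w_0^{-1}$ satisfies (3).

\smallskip\noindent\emph{Step 2: adding the chains.}
As $\sigma(w)=1$, we can represent $w$ by a product of conjugates of small loops about points of $\mathcal Z$. Choose the connecting paths to avoid the $y$-coordinates of the vertices of the first chain. Then $w$ is null-homotopic in the complement of these values, and also in $\C\setminus U$.

Over $w$, the lines of the first chain are $\xi=\epsilon_1g_i(\zeta)+O(\epsilon_1^2)$. They form a thin cable about $X_1$, with trivial inner braid.

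Now move the center to a generic point $p\notin Y_a$ very near $p_0$, perturbing the coordinates accordingly, and take $\epsilon_2$ small. Every vertex on a line of the second chain then lies over $U$. Over $w$, this chain forms a thin cable far from all the other strands. Its inner braid, and its winding around those strands, depend only on the class of $w$ in $\pi_1(\C\setminus U)$. So both are trivial. By (3), the braid of $\A_0$ along $w$ equals the braid $\beta\in P_n$ traced over $\zeta_0$ by $\A(t,0)$.

\smallskip\noindent\emph{Step 3: comparing factorizations.}
For $U$ small, the fibers over $\overline U$ lie in $T$, and no $\A(t,t')$ has a vertex over $\partial U$. Take as line at infinity a generic fiber outside $\overline U$. Write a factorization of $\A_0$ as $(u,v)$, where the tuple $u$ comes from loops in $\overline U$, and $v$ from loops outside $U$. The loop $w$ lies in the disk $\CP^1\setminus U$. By Step~2 and 2.1, we have $\beta\in\langle v,\Delta^2\rangle$.

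By Lemma~4.3, the incidences of $\A(t,t)$ over $U$ are constant. After a slight perturbation of the path, its vertices over $U$ stay in distinct fibers. The vertices of $\A(0,t)$ outside $U$ do not move at all. Let $\beta_1$ and $\beta_2$ be the braids traced over $\zeta_0$ by these two families. Carrying the inner loops along the first family, and the outer loops along the second, gives the factorization $(u^{\beta_1},v^{\beta_2})$ of $\A_1$. The two-parameter family $\A(t,t')$ shows that $\beta_1=\beta\beta_2$. Conjugating by $\beta_2^{-1}$, we obtain $(u^\beta,v)$.
\end{proof}

\section{Stable homeomorphisms}

Each $\A_j$ arises from $\A_0$ by regluing a neighborhood of the core. We find loops $\gamma$ for which the gluing map extends over the stabilized exterior.

\begin{claim}{Lemma 7.1}
The projections from the four triple points of $\CC$ embed $G=\pi_1(\CP^2\setminus\CC)$ in a product of four free groups.
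\end{claim}

\begin{proof}
Let $\B$ be an arrangement, and $L\notin\B$ a line containing exactly one vertex $O$ of $\B$. Projection from $O$ maps $\CP^2\setminus(\B\cup L)$ to a punctured sphere $S$. It has a section near $O$ which extends across $L$. By the Zariski--van Kampen theorem, the group of $\B\cup L$ is $N\rtimes\pi_1(S)$, where $N$ is generated by the loops in a fiber close to $L$.

The projection of $\CP^2\setminus\B$ is a trivial bundle near $L$. So a meridian $\mu\in\pi_1(S)$ of $L$ centralizes $N$, as do all its conjugates. The normal closure of $\mu$ therefore lies in $\pi_1(S)$, and meets $N$ trivially. Hence the group of $\B\cup L$ embeds in $\pi_1(\CP^2\setminus\B)\times\pi_1(S)$.

The projections from $(-1,-1)$ and $(0,0)$ identify the complement of $X_{-1}$, $X_0$, $Y_{-1}$, $Y_0$, $D$ with a product of two thrice-punctured spheres. Now add $Y_a$, and then $X_1$.
\end{proof}

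\sub{7.2 The gluing map}
Let $K$ be $\Sigma_0$ minus a small open disk about $a$, a sphere with five holes. Choose a regular neighborhood $\nu$ of $\CC$ whose part in $T$ over $\Sigma_0$ consists of $\{|y'|\le\rho\}$ and the fibers over the closure of that disk. Let $E$ be the closure of $\CP^2\setminus\nu$. Then $\partial E$ contains $K\times S^1=\{x'\in K,\ |y'|=\rho\}$.

Dragging the small disk along $\gamma$, without rotating it, gives a diffeomorphism $h_\gamma$ of $K$ which fixes a neighborhood of $\partial K$. This defines a homomorphism from $\pi_1(\Sigma,a)$ to the mapping class group of $K$. Let $f_\gamma\colon\partial E\to\partial E$ be $h_\gamma\times\id$, extended by the identity. Neither $E$ nor $f_\gamma$ depends on the chains.

\begin{claim}{Lemma 7.3}
There is a homeomorphism $(\nu,\A_0)\to(\nu,\A_j)$ which preserves the orientations of the lines and equals $f_\gamma^{\,j}$ on the boundary.
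\end{claim}

\begin{proof}
Let $h_t$ be the isotopy of $\Sigma_0$ dragging the small disk along $a(t)$. Define an isotopy $\Phi_t$ of $T$ to be $h_t\times\id$ over $\Sigma_0$, and the identity elsewhere. It takes $D$ to $D_t$, and fixes the other lines not in the second chain. Thus it induces the family $\A(t,t)$ outside a thin closed tube in the interior of $\nu$.

By Lemmas 4.3 and 2.4, we can change $\Phi_t$ near this tube so that it induces the family throughout $T$. At $t=1$ the result preserves $\nu\cap T$, and is the identity near $\nu\cap\partial T$. Extend it by the identity over $\nu$. Its boundary value is isotopic to $f_\gamma^{\,j}$, and we adjust it in a collar.
\end{proof}

We use the following case of Kreck's stable classification \cite[\S4, Theorem~2]{Kr}. Let $E$ be a compact connected spin $4$-manifold with fundamental group $G$. Let $f$ be a diffeomorphism of $\partial E$, compatible with the spin structure and the map to $BG$. If $E\cup_f-E$ is zero in $\Omega_4^{\mathrm{Spin}}(BG)$, then $f$ extends to a diffeomorphism of $E\mathbin{\#}r(S^2\times S^2)$ for some $r$.

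\begin{claim}{Theorem 7.4}
There is a nontrivial normal subgroup $\mathcal S\subset\pi_1(\Sigma,a)$ with the following property. For each $\gamma\in\mathcal S$ there is $r$, independent of the chains, such that the pairs $(\CP^2\mathbin{\#}r(S^2\times S^2),\A_j)$ are all homeomorphic. The homeomorphisms preserve the orientations of the ambient manifold and of the lines.
\end{claim}

\begin{proof}
In a nonabelian free group, nontrivial normal subgroups are nonabelian, and any finitely many of them intersect nontrivially.

Let $\mathcal N$ consist of those $\gamma$ for which $h_\gamma$ becomes trivial when any one hole of $K$ is capped by a disk. Capping the hole at $a$ kills every $h_\gamma$. If another hole is capped, its meridians give products of boundary twists, which are central. So commutators of these meridians are killed. Hence $\mathcal N$ is a nontrivial normal subgroup.

We claim that, for $\gamma\in\mathcal N$, the diffeomorphism $f_\gamma$ preserves the map $\partial E\to BG$ up to homotopy. Since $BG$ is aspherical, it suffices to show that $h_\gamma(\alpha)\alpha^{-1}$ is trivial in $G$ for every path $\alpha$ in $K\times\{\mathrm{pt}\}$ with ends on $\partial K$. By Lemma~7.1, we may check this after each of the four projections.

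The projection from $O_Y$ is constant on $K\times\{\mathrm{pt}\}$. Each of the others is homotopic to the inclusion of $K$ in the sphere with only three of its holes, namely $\{-1,0,1\}$, $\{-1,a,\infty\}$, or $\{0,a,\infty\}$. Up to homotopy, $\alpha$ is a product of two paths, each with an end on one of these three holes. For such a path, some hole is neither among the three nor at an end. Capping it makes $h_\gamma$ trivial, and the claim follows.

The manifold $E$ lies in $\C^2$, so it is spin. Let $\mathcal N'$ be the kernel of the action of $\mathcal N$ on the finite set of spin structures of $\partial E$. Put $\mathcal S=[\mathcal N',\mathcal N']$, a nontrivial normal subgroup of $\pi_1(\Sigma,a)$.

Consider the diffeomorphisms $f$ of $\partial E$ equipped with identifications, up to homotopy, of the spin structure and the map to $BG$ with their pullbacks. These form a group. On it, $f\mapsto[E\cup_f-E]$ is a homomorphism to $\Omega_4^{\mathrm{Spin}}(BG)$: two such unions are bordant to the union for the composite, by attaching $E\times[0,1]$. The target is abelian, so the class vanishes on commutators.

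For $\gamma\in\mathcal S$, Kreck's theorem now extends $f_\gamma$ over $E\mathbin{\#}r(S^2\times S^2)$ for some $r$. Every power of $f_\gamma$ extends with the same $r$. Glue these extensions to the homeomorphisms of Lemma~7.3.
\end{proof}

\section{The main theorems and applications}

It remains to choose $\gamma$. Connected sums below are taken away from the lines.

\begin{claim}{Theorem 8.1}
There is $c>0$ such that, for every large $n$, there are at least $c\,2^{n/224}$ arrangements of $n$ lines with these properties.
\begin{enumerate}
\item Their braid monodromies are equivalent, their monodromy groups are conjugate in $B_n$, their lattices are isomorphic, and their affine complements are homotopy equivalent.
\item No two of the pairs $(\CP^2,\A)$ are homeomorphic.
\end{enumerate}
\end{claim}

\begin{claim}{Theorem 8.2}
There are $c>0$ and an integer $r$ such that, for every large $n$, there are at least $c\,2^{n/224}$ arrangements of $n$ lines with these properties.
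\begin{enumerate}
\item They satisfy part (1) of Theorem~8.1.
\item The pairs $(\CP^2\mathbin{\#}r(S^2\times S^2),\A)$ are homeomorphic, by maps preserving the orientations of the ambient manifold and of the lines.
\item No member has monodromy braid-equivalent to that of another member, or to that of the complex conjugate of another member.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorems 8.1 and 8.2]
For the first theorem, take $e=1$ and $\gamma=[m_{-1},m_0]$. For the second, take $e=0$ and any $\gamma\ne1$ in $\mathcal R\cap\mathcal S$. In both cases $\bar\gamma$ is a nontrivial element of the commutator subgroup of $\Gamma_e\subset\Gamma(2)$. Parabolic elements are nonzero in $H_1(S_e)$, so $\bar\gamma$ is hyperbolic.

Put $k=\lfloor(n-14)/224\rfloor$, and determine $b\ge4$ from formula (1) in 4.2. By Lemma~3.6, there are $2^{k-d-2}$ exponents $j$ giving distinct double cosets $\Theta\bar\gamma^j\Theta$, where $d$ depends only on $\gamma$. Consider the corresponding arrangements $\A_j$. Part (1) of both theorems follows from Theorem~6.1, Lemma~2.7 and Proposition~2.2. Part (2) of Theorem~8.2 is Theorem~7.4.

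If $e=1$, no two members are positively homeomorphic, by Theorem~5.2. The composite of two non-positive homeomorphisms is positive, so each member is homeomorphic to at most one other. If $e=0$, no two members have braid-equivalent monodromies, again by Theorem~5.2. So the conjugate of each member has monodromy braid-equivalent to that of at most one member. In either case, we finish by discarding at most half of the arrangements.
\end{proof}

We have not tried to optimize the exponent $1/224$. The growth itself cannot be faster than exponential.

\begin{claim}{Proposition 8.3}
The arrangements of $n$ lines with a given lattice have at most $4^n$ braid-equivalence classes of monodromies, and at most $4^n$ topological types.
\end{claim}

\begin{proof}
Write the lines as $z=\alpha_ix+\beta_i$, with distinct slopes. Concurrence of three lines is a quadratic equation. So the realizations form a Zariski open subset of an intersection of quadrics in $\C^{2n}$. By B\'ezout's inequality, this has at most $2^{2n}$ irreducible components. On each, the realizations form a connected set, along which the braid-equivalence class \cite[section~3]{CS} and the topological type (Lemma~2.4) are constant.
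\end{proof}

\sub{8.4 Libgober's invariants}
For a representation $\theta\colon B_n\to\mathrm{GL}(N,R)$, the module of coinvariants $H_0(F_s;R^N_{\theta\circ\lambda})$ of \cite{L2} depends only on the conjugacy class of the monodromy group. By Theorem~8.1, these modules do not determine the embedding of a line arrangement, even if all $\theta$ are used at once.

\sub{Remark 8.5}
The strongest form of Theorem~8.2 would have $r=0$. It would say that the oriented embedding of a line arrangement does not determine its braid monodromy. We have neither proved nor disproved this. Kreck's theorem gives no control of $r$, and the proof of Theorem~5.2(b) does not apply to an arbitrary homeomorphism. Any two of the arrangements in Theorem~8.2 either establish that statement, after conjugating one of them if necessary, or form a Zariski pair which is stably homeomorphic.

\end{document}
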